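\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\free}{\mathrm{Free}}

\title{Full Borel universality for $\zd$ symbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B10, 54H05, Secondary: 37A35, 05B45}
\keywords{Borel dynamical systems, shift spaces, embeddings, entropy, tilings, Hamiltonian paths, specification}

\begin{document}

\begin{abstract}
We prove that a $\zd$ symbolic system with a family of patterns having property $F$ contains a Borel copy of every free Borel system whose ergodic measures have smaller entropy than the family. No null set is removed. This establishes a conjecture of Chandgotia and Unger. We then ask, for each of their four classes of examples, whether such embeddings exist up to the entropy of the target. They do for hom-shifts, edge colourings and bi-infinite Hamiltonian paths. For coprime rectangular tilings we give a counterexample in every dimension $d\geq5$. Finally we show that specification does not guarantee even an equivariant Borel map to the free part, which answers one of their questions.
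\end{abstract}
\maketitle

\section{Introduction}

When is entropy the only obstruction to embedding a free Borel $\zd$ system in a given symbolic system? For $d=1$ and mixing shifts of finite type, Hochman showed that there is no other obstruction, first outside a set which is null for all invariant measures \cite{Ho13} and then everywhere \cite{Ho19}.

For $d\geq 2$, Chandgotia and Unger \cite{CU} introduced a gluing condition on a family $\C$ of patterns, called property $F$. They verified it for hom-shifts, coprime rectangular tilings, bi-infinite Hamiltonian paths and proper edge colourings. Their embedding theorem applies when the source is the free part of a \emph{subshift} of entropy less than $h(\C)$, and they conjectured that any free Borel system of smaller entropy can serve as the source \cite[Section 14.3]{CU}. We prove the following.

\begin{enumerate}
\item The conjecture is true. It is enough that each ergodic measure of the source has entropy less than $h(\C)$, with no uniform gap. Moreover a free system of any entropy embeds as soon as it embeds outside a null set. (Theorem \ref{thm:F})
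\item For hom-shifts, domino tilings, edge colourings and Hamiltonian paths, the threshold is the entropy of the target, which is optimal. For Hamiltonian paths this is new even for subshift sources. The free parts of these systems are classified by their entropy and the part carrying the measures of maximal entropy. (Theorem \ref{thm:examples}, Corollary \ref{cor:critical})
\item For $d\geq5$ some coprime rectangular tiling shift fails to contain the free part of a subshift of smaller entropy, even outside a null set. Thus (2) does not extend to the remaining class. (Theorem \ref{thm:rect})
\item A compact system with specification need not receive an equivariant Borel map into its free part from every free system. This answers the question in \cite[Section 14.4]{CU}. (Theorem \ref{thm:spec})
\end{enumerate}

\subsection{Earlier work and context}
These questions descend from Krieger's generator theorem \cite{Kr}. Embeddings outside a null set were obtained under specification by Burguet \cite{Bu}, and under a weaker condition for $\zd$ actions by Chandgotia and Meyerovitch \cite{CM}. The latter paper reaches the topological entropy for hom-shifts and planar dominoes. For general coprime tilings it treats sources of small entropy. Recent work on cocycles of tiling shifts and obstructions to continuous maps can be found in \cite{CT,Tho}.

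On the part of a system which carries no invariant measure, finite generators were found by Tserunyan for continuous actions on $\sigma$-compact spaces \cite{Ts} and by Hochman for all $\Z$ actions \cite{Ho19}. Hochman and Seward have announced the result for all countable groups (see \cite[Theorem 4.0.1]{FKSV}). It is reported in \cite{CU} that the conjecture would follow from their forthcoming work and arguments of Meyerovitch. We know of no written account of this, and we do not use it. Proposition \ref{prop:dark} contains the existence of finite generators for free $\zd$ actions without invariant measures, for which priority is theirs.

Several of our tools are borrowed. Changing the acting group over a common factor is a device of Rudolph and Weiss \cite{RW}. Group valued height functions are due to Conway and Lagarias \cite{CL} and Thurston \cite{Thu}, and the free product which we use appears in work of Kenyon and Kenyon \cite{KK}. The quasimorphisms are of the kind studied by Rolli \cite{Ro}. Exploiting independent side lengths goes back to Dehn, and Pak and Yang \cite{PY} used perturbed rectangles to enforce matching rules. Reflections were used to compare boundary conditions in \cite{CM}.

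\subsection{Organisation of the paper and an outline of the proofs}
Section \ref{sec:main} states the results and Section \ref{sec:prelim} lists the theorems which we quote. In Section \ref{sec:dark} we treat systems without invariant measures. We pass to a free factor of small entropy, generate its orbits by a single automorphism, and apply Hochman's theorem to the lift of that automorphism. Section \ref{sec:embed} deduces the conjecture. In Section \ref{sec:ham} we close up pieces of Hamiltonian paths into Hamiltonian cycles at a negligible cost in entropy. In Section \ref{sec:rect} we design boxes for which large entropy forces both horizontal and vertical brickwork to appear, and show that one plane cannot be shared between the two. Section \ref{sec:spec} concerns specification.

\section{Main results}\label{sec:main}

\subsection{Notation}
We assume $d\geq2$, except in Theorem \ref{thm:spec}. The standard generators of $\zd$ are $\epsilon^1,\dots,\epsilon^d$. A \emph{Borel system} $(Y,T)$ is a Borel action of $\zd$ on a standard Borel space, and $\free(Y)$ is the set of points with trivial stabiliser. Measures are invariant probability measures unless we say otherwise. The (Gurevich) entropy $h(Y)$ is the supremum of their entropies. For compact systems it equals the topological entropy.

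An \emph{embedding} is an equivariant Borel injection. A Borel set is \emph{null} if all measures vanish on it, and $Y$ \emph{almost embeds} in $X$ if the complement of an invariant null set embeds. We call $X$ \emph{universal below $h$} if every free Borel system whose ergodic measures all have entropy less than $h$ embeds in $X$.

Fix a Borel ergodic decomposition of $Y$ \cite{Va}. For an interval $I$, let $Y_I$ be the invariant Borel set of points whose ergodic component has entropy in $I$. It is empty if $Y$ has no measure.

A \emph{symbolic system} is a Borel subset $X$ of $\mathcal A^{\zd}$, with $\mathcal A$ finite, which is invariant under the shift $\sigma$. We write $\mathcal L(X,B)=\{x|_B:x\in X\}$. A \emph{$k$-grid union} is a finite set $\gamma+E+[1,k]^d$, with $E\subseteq k\zd$, which is connected and has connected complement. Let $\C=(P_B)$ be a translation invariant family of sets $P_B\subseteq\mathcal L(X,B)$ indexed by the $k$-grid unions. As in \cite{CU}, it has \emph{property $F$} if for some $m$ the following hold.
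\begin{enumerate}
\item Whenever the sets $B_j+[-m,m]^d$ are disjoint subsets of $B$, any patterns $c_j\in P_{B_j}$ have a common extension in $P_B$.
\item A configuration lies in $X$ if its restrictions to an increasing sequence of $k$-grid unions exhausting $\zd$ belong to $\C$.
\end{enumerate}
Put $h(\C)=\liminf_n(nk)^{-d}\log|P_{[1,nk]^d}|$. By (1), this is positive once some $P_B$ has two elements, as it does in the examples of Theorem \ref{thm:examples}.

\subsection{Examples}
The \emph{hom-shift} of a finite graph $H$ consists of the graph homomorphisms from $\zd$ to $H$. A \emph{proper $t$-edge colouring} gives the edges of $\zd$ colours from $\{1,\dots,t\}$, distinct at each vertex. The space $X_{bi}$ consists of the directed bi-infinite paths which visit each vertex of $\zd$ exactly once, coded by the outgoing edge at each vertex.

For a finite set $\T$ of boxes, $X(\T)$ is the subshift of tilings of $\zd$ by translates of members of $\T$. It is \emph{coprime} if in each direction the side lengths have greatest common divisor $1$. Domino tilings are an example. We record at each site the tile covering it and the position of the site in that tile. Only the shape is recorded in \cite{CU}. Their proof of property $F$ produces actual tilings, and our results hold with either convention (see Remark \ref{rem:labels}).

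\subsection{Main results}

\begin{thm}\label{thm:F}
Let $X$ be a symbolic system with a family $\C$ which has property $F$ and $h(\C)>0$. Then $X$ is universal below $h(\C)$. Moreover every free Borel system which almost embeds in $X$ embeds in $X$.
\end{thm}

\begin{thm}\label{thm:examples}
Each of the following systems $X$ is universal below $h(X)$.
\begin{enumerate}
\item The hom-shift of a connected, non-bipartite graph with at least two vertices.
\item The space of proper $t$-edge colourings, for $t\geq2d$.
\item The space of domino tilings.
\item The space $X_{bi}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:critical}
Let $X$ and $X'$ be among these systems and let $h=h(X)$.
\begin{enumerate}
\item A free Borel system $Y$ embeds in $X$ if and only if $h(Y)\leq h$ and $Y_{\{h\}}$ almost embeds in $X$.
\item $\free(X)$ and $\free(X')$ are Borel isomorphic if and only if $h(X')=h$ and $X_{\{h\}}$, $X'_{\{h\}}$ are isomorphic outside null sets.
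\end{enumerate}
\end{cor}

\begin{thm}\label{thm:rect}
For every $d\geq5$ there are a coprime rectangular tiling shift $X$ and a number $h'<h(X)$ such that no measure on $X$ of entropy greater than $h'$ is ergodic under $\Z^2\times\{0\}^{d-2}$. Consequently there is a subshift $Y$ with $h(Y)<h(X)$ such that $\free(Y)$ does not almost embed in $X$.
\end{thm}

In particular, for these boxes, no family with property $F$ has entropy $h(X)$.

A continuous action $S$ on a compact metric space has \emph{specification} if for every $\varepsilon>0$ there is $g$ with the following property. Given points $x_1,\dots,x_r$ and finite sets $E_1,\dots,E_r\subseteq\zd$ at mutual distances greater than $g$, some $x$ satisfies $\mathrm{dist}(S^\gamma x,S^\gamma x_j)<\varepsilon$ for all $j$ and $\gamma\in E_j$. This implies the non-uniform specification of \cite{CM}.

\begin{thm}\label{thm:spec}
For every $d\geq1$ there are a compact system $X$ with specification and positive entropy, and a free Borel system $Y$, with no equivariant Borel map $Y\to\free(X)$.
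\end{thm}

\section{Preliminaries}\label{sec:prelim}

We use four results from the literature.

\begin{thm}[{\cite[Theorem 1.1]{Ho19}}]\label{q:Ho}
If a Borel automorphism $U$ has no invariant probability measure, then for some Borel set $A$ the map $y\mapsto(1_A(U^ky))_{k\in\Z}$ is injective.
\end{thm}

\begin{thm}[Weiss, Slaman--Steel; see \cite{JKL} and {\cite[Theorem 5.1]{DJK}}]\label{q:hyp}
Every Borel subset $V$ of a Borel $\zd$ system has a Borel automorphism whose orbits are the non-empty intersections of $V$ with the $\zd$ orbits.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1 and Section 5]{CM}}]\label{q:CM}
If $X$ has specification, every free Borel system $Y$ with $h(Y)<h(X)$ almost embeds in $X$.
\end{thm}

\begin{thm}[{\cite[Theorems 7.2 and 9.1]{CU}}]\label{q:CU}
Let $X$ and $\C$ be as in Theorem \ref{thm:F}.
\begin{enumerate}
\item Every free Borel system has an equivariant Borel map to $\free(X)$.
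\item If $Z$ is a subshift with $h(Z)<h(\C)$, then $\free(Z)$ embeds in $X$.
\end{enumerate}
\end{thm}

For a one-dimensional mixing shift of finite type $Z$, let $\widehat Z$ be the $\zd$ subshift in which every line parallel to $\epsilon^d$ carries a point of $Z$. It has specification and the same entropy as $Z$. These entropies are dense in $(0,\infty)$.

\section{Systems without invariant measures}\label{sec:dark}

\begin{prop}\label{prop:dark}
For every $\varepsilon>0$ there is a subshift of entropy less than $\varepsilon$ in which every free Borel system without invariant probability measures embeds.
\end{prop}

\begin{proof}
Let $\Sigma\subseteq\{0,1\}^{\zd}$ consist of the configurations in which any two $1$'s are more than $n$ apart, where $n$ is so large that $3h(\Sigma)<\varepsilon$. We embed such a system $(Y,T)$ in $\Sigma^3$.

The family of all patterns of $\Sigma$ has property $F$, since gaps can be filled with $0$'s. Theorem \ref{q:CU} gives an equivariant Borel map $\pi_1:Y\to\free(\Sigma)$. Choose a Borel set $C\subseteq Y$ which is maximal, in each orbit, among sets whose points are more than $n$ apart \cite{KST}. Let $\pi_2(y)=(1_C(T^\gamma y))_\gamma$. The map $\pi=(\pi_1,\pi_2)$ takes values in $\free(\Sigma^2)$, so it sends each orbit bijectively onto an orbit.

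Apply Theorem \ref{q:hyp} to $V=\{(z,z')\in\free(\Sigma^2):z'_0=1\}$. The resulting automorphism has the form $v\mapsto\sigma^{u(v)}v$ for a Borel function $u:V\to\zd$. Since $C=\pi^{-1}(V)$, the formula
\[Uy=T^{u(\pi(y))}y\]
defines a Borel automorphism of $C$ whose orbits are the intersections of $C$ with the $T$ orbits. A $U$-invariant probability measure would extend to a $\sigma$-finite $T$-invariant measure \cite[Proposition 3.2]{DJK}. The extension would be finite, because finitely many translates of $C$ cover $Y$. So $U$ has no such measure, and Theorem \ref{q:Ho} provides a set $A\subseteq C$.

Define $\phi(y)=(\pi(y),(1_A(T^\gamma y))_\gamma)\in\Sigma^3$, and suppose that $\phi(y)=\phi(y')$. After translating both points we may assume that $y\in C$, and then $y'\in C$ too. For each $k$ we have $U^ky=T^{\gamma_k}y$ and $U^ky'=T^{\gamma_k}y'$ with the same $\gamma_k$, since this vector depends only on $\pi(y)$. Hence $1_A(U^ky)=1_A(U^ky')$ for all $k$, and $y=y'$.
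\end{proof}

\begin{lemma}\label{lem:absorb}
Suppose that every free Borel system without invariant probability measures embeds in $X$. Then every free Borel system which almost embeds in $X$ embeds in $X$.
\end{lemma}

\begin{proof}
Let $\phi:Y\setminus D\to X$ be an embedding, with $D$ invariant and null. Let $\zd$ act trivially on $\N=\{0,1,\dots\}$. The system $D\times\N$ is free and has no measure, so there is an embedding $\psi:D\times\N\to X$. Send $y\in D$ to $\psi(y,0)$. Send $y\notin D$ to $\psi(y',k+1)$ if $\phi(y)=\psi(y',k)$, and to $\phi(y)$ if $\phi(y)$ is outside the image of $\psi$. This map is injective and equivariant. It is Borel by the Lusin--Souslin theorem.
\end{proof}

\section{Constructing the embeddings}\label{sec:embed}

\begin{proof}[Proof of Theorem \ref{thm:F}]
An embedding of a free system takes values in the free part of the target. So Proposition \ref{prop:dark} and Theorem \ref{q:CU} verify the hypothesis of Lemma \ref{lem:absorb}, and the second assertion follows.

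Now let $Y$ be free, with all ergodic measures of entropy less than $h(\C)$. Choose $0=h_0<h_1<\cdots$ tending to $h(\C)$. The sets $Y_j=Y_{[h_{j-1},h_j)}$ cover $Y$ up to a null set. Choose $Z_j$ with $h_j<h(\widehat Z_j)<h(\C)$. By Theorem \ref{q:CM}, $Y_j$ almost embeds in $\free(\widehat Z_j)$, which embeds in $X$ by Theorem \ref{q:CU}. For $i\neq j$ the images of $Y_i$ and $Y_j$ meet in a null set, because an ergodic measure on the intersection would have its entropy in two disjoint intervals. After discarding the preimages of these intersections, we have almost embedded $Y$ in $X$. Hence $Y$ embeds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
We need a family with property $F$ and $h(\C)\geq h(X)$. For (1) and (2) it is given by \cite[Theorems 10.1 and 13.1]{CU}. For (3) and (4), families with property $F$ are given by \cite[Theorems 11.1 and 12.2]{CU}. In both, $k$ is even. On a cube $B=[1,N]^d$ they are as follows. For dominoes, $P_B$ consists of all tilings of $B$. For $X_{bi}$, it consists of all Hamiltonian paths of $B$ from $\gamma$ to $\gamma+\epsilon^2$, where $\gamma$ is a prescribed vertex with $\gamma_1=N$. Propositions \ref{prop:domino} and \ref{prop:ham} below give the required entropy bounds. In the second case, delete the edge $\{\gamma,\gamma+\epsilon^2\}$ from each cycle.
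\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:critical}]
The conditions in (1) are clearly necessary. If they hold, then $Y_{[0,h)}$ and $Y_{\{h\}}$ almost embed, and their images meet in a null set. So $Y$ almost embeds, and therefore embeds. The conditions in (2) are necessary because ergodic measures outside the free part have entropy zero. If they hold, each free part embeds in the other by (1), and the Cantor--Bernstein construction gives an equivariant Borel bijection.
\end{proof}

\section{Dominoes and Hamiltonian paths have families of full entropy}\label{sec:ham}

Let $X$ be the domino shift or $X_{bi}$, and let $h=h(X)$. The count for dominoes is quoted in \cite{CU} for $d=2$. We include all $d$ because the first step for Hamiltonian paths covers it.

\subsection{Closing the boundary}
A \emph{$j$-pattern} on a box is a set of edges of $\zd$ meeting the box such that each vertex of the box lies on exactly $j$ of them. Edges which leave the box are \emph{dangling}, and the pattern is \emph{closed} if there are none. Domino tilings restrict to $1$-patterns, and points of $X_{bi}$ restrict to $2$-patterns without cycles.

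We have $|\mathcal L(X,[1,n]^d)|\geq e^{hn^d}$. There are only $e^{O(n^{d-1})}$ choices for the dangling edges and for the directions of the paths. So there is a set $\mathcal P_n$ of such restrictions to $[1,n]^d$, all with the same dangling edges, for which
\[|\mathcal P_n|\geq e^{hn^d-O(n^{d-1})}.\]
A \emph{mirror} is a hyperplane $x_i=a+\frac12$ with $a\in n\Z$.

\begin{lemma}\label{lem:close}
For every $q\geq1$ the cube $[1,2(q+2)n]^d$ carries at least $|\mathcal P_n|^{(2q)^d}$ closed $j$-patterns. For $j=2$ they can be chosen so that every cycle crosses a mirror.
\end{lemma}

\begin{proof}
The mirrors cut the central cube of side $2qn$ into $(2q)^d$ blocks. Put an arbitrary member of $\mathcal P_n$ in each block, transporting it from $[1,n]^d$ by reflections in mirrors. The dangling edges of neighbouring blocks agree.

Over each face of the central cube stands a prism of depth $2n$. Cut it into planar $2n\times2n$ squares, each standing on a segment of the face which is bisected by a mirror. In such a square, number the lines perpendicular to the face from $1$ to $2n$, and let $S$ be the set of lines entered by dangling edges. It is symmetric under $l\mapsto2n+1-l$, so it has equally many even and odd members. If $S\neq\emptyset$, it therefore has consecutive members $k<k'$ of opposite parity. We fill the first two layers of the square so that edges leave the second layer exactly along $S\setminus\{k,k'\}$.

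For $j=1$, match the uncovered vertices on lines $k,\dots,k'$ within their own layers, and match all others along their lines. For $j=2$, the path entering on a line $l\leq k$ runs along the first layer through the (possibly empty) run of lines outside $S$ just before $l$. It then steps to the second layer and returns to line $l$. For $l\geq k'$ use the run just after $l$. Join the paths on lines $k$ and $k'$ by a zigzag through the even number of lines between them, and let the other paths leave.

The new set again has equally many even and odd members, so after at most $n$ steps it is empty. What remains of the whole cube is a disjoint union of planar $2\times2n$ rectangles, each with its long side bisected by a mirror. Cover each by dominoes or by its boundary cycle. For $j=2$, every other cycle enters a block and must leave it, since members of $\mathcal P_n$ have no cycles.
\end{proof}

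A domino tiling of a cube of even side extends to any larger cube of even side. Letting $q\to\infty$ and then $n\to\infty$ gives the following.

\begin{prop}\label{prop:domino}
For even $N$, the cube $[1,N]^d$ has at least $e^{(h-o(1))N^d}$ domino tilings.
\end{prop}

\subsection{Joining the cycles}
Consider a finite $2$-regular multigraph whose edges are edges of $\zd$. A doubled edge counts as a cycle, and its two copies count as different edges. A \emph{link} is a pair of its edges forming opposite sides of a unit square. To \emph{switch} a link is to replace it by the other two sides. Switching a link between different cycles merges them, as in \cite[Proposition 12.1]{CU}. Hence, if pairwise disjoint links connect all the cycles, switching along a spanning tree produces a single cycle.

\begin{prop}\label{prop:ham}
Let $h=h(X_{bi})$. For even $N$, at least $e^{(h-o(1))N^d}$ Hamiltonian cycles of $[1,N]^d$ contain all the edges parallel to $\epsilon^2$ in the face $x_1=N$.
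\end{prop}

\begin{proof}
Fix an even $\ell\geq4d$ and a multiple $n$ of $\ell$. Let $G$ be one of the $2$-patterns of Lemma \ref{lem:close}.

\emph{Making room.} In each coordinate insert an interval, called a \emph{spacer}, after every multiple of $\ell$, including both ends of the cube. It is \emph{long}, of length $2\ell+2$, after multiples of $n$, and has length $2$ otherwise. Take $q$ maximal such that the new side is at most $N$, and lengthen the last spacers to make it $N$. Copy $G$ to the vertices with no coordinate in a spacer. Prolong each edge which was cut to a straight path, called a \emph{strand}. An edge is \emph{paired} if its varying coordinate takes values $2a-1,2a$.

For a vertex $v$, let $i(v)$ be the largest $i\geq2$ such that $v_i$ lies in a spacer, and let $i(v)=2$ if there is none. Suppose that some coordinate of $v$ lies in a spacer. The spacers cut the plane through $v$ parallel to $\epsilon^1$ and $\epsilon^{i(v)}$ into rectangles. The one containing $v$ is a \emph{station} if both its sides are spacers, and a \emph{sheet} otherwise. Stations and sheets partition the new vertices.

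A sheet consists of $\ell$ \emph{lanes} parallel to its spacer side. Each lane either lies on a strand or is vacant. Every sheet lies between two stations in its plane. Cover each station by a cycle containing all paired edges of its boundary, obtained from its $2\times2$ squares by switching. Cover each vacant lane by doubling its paired edges.

\emph{The hub.} We treat the slab $J\times F$ differently, where $J$ is the last spacer in the first direction and $F=[1,N]^{d-1}$. Match each $v\in F$ along the paired edge in direction $i(v)$. For each edge $e$ of this matching, cover $(J\setminus\{N-1,N\})\times e$ by its boundary cycle. For each line $l$ of $F$ parallel to $\epsilon^2$, cover $\{N-1,N\}\times l$ by its boundary cycle.

Link neighbouring cycles of the first kind by edges parallel to $\epsilon^1$, and those of the second kind by edges in the layer $x_1=N-1$. A proper edge colouring of the grid of lines assigns these links positions, among the first $2d$, which make them disjoint. Add one link between the two kinds, using an unused edge parallel to $\epsilon^2$. Switching gives a single cycle on $J\times F$, the \emph{hub}. It contains the edges required in the statement. It also contains the matching on its inner face, so it serves as a station for all the sheets which end there.

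\emph{Links in a sheet.} Number the lanes $1,\dots,\ell$ in increasing order, and call the adjacent sides of the two stations lanes $0$ and $\ell+1$. For each pair $\{2a-1,2a\}$ in the spacer choose $k_0\in\{0,\dots,\ell\}$. At this position link the paired edges of lanes
\[k_0,k_0+1;\qquad k-1,k\ \text{ for vacant }k\leq k_0;\qquad k,k+1\ \text{ for vacant }k>k_0.\]
A vacant lane is used at most twice and any other lane at most once, so the links can be taken disjoint. They connect every doubled edge to a strand or a station. In a sheet with a short spacer take $k_0=0$. This connects the first station to a strand or to the second station. In a long sheet let $k_0$ take all $\ell+1$ values. This connects both stations and all strands of the sheet.

\emph{Connectivity.} Every cycle coming from $G$ passes through a long sheet. If its lanes are not parallel to $\epsilon^1$, then moving in direction $\epsilon^1$ we meet only stations and long sheets until we reach the hub. If they are, we first move in direction $\epsilon^2$, through stations and long sheets, to the last spacer in that direction. That spacer is long, so we can continue to the hub as before. Finally each station is connected to a strand or to the next station in direction $\epsilon^1$. So all cycles are connected, and switching yields a Hamiltonian cycle.

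No edge at an old vertex has been switched, so the cycle determines $G$. As $N\to\infty$, the ratio $N/(2qn)$ tends to $1+O(1/\ell+\ell/n)$. Let $n\to\infty$ and then $\ell\to\infty$.
\end{proof}

\section{Coprime rectangular tilings need not be universal}\label{sec:rect}

We work in $\Z^5=\Z^3\times\Z^2$ and call the two factors the \emph{base} and the \emph{fibre}. Throughout this section $n$ is a large integer, and the constants in $O(\cdot)$ are absolute. The parameters $n,N,L,W,H$ are chosen in that order.

\subsection{A solid with two dissections}
Let $p=2^{n+1}$, let $N$ be a large multiple of $p$, and put $P=(4n+4)N$. Choose integers $\ell\in[nP-5N,nP-4N]$ and
\[\zeta,\quad u_i,g_i\ (1\leq i\leq n),\quad a_i,v_i,m_i\ (1\leq i<n)\qquad\text{in }[N,(1+1/n)N],\]
with $g_i\equiv1$, $a_i\equiv2^i$, and all the others $\equiv0\pmod p$. Choose a second, starred, list under the same constraints. We require the two lists together to be \emph{generic}: no non-zero integer polynomial of degree at most $2$ with coefficients bounded by $n^4$ vanishes on them. This is possible for large $N$, since the polynomials are finite in number and each variable has arbitrarily many admissible values. Put $v_n=0$ and $\lambda_i=a_1+\dots+a_{i-1}$.

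The \emph{comb} is the planar region formed by piling up \emph{rows} $S_1,M_1,S_2,\dots,M_{n-1},S_n$ in the second direction, starting from $0$. The row $S_i$ has horizontal range $[\lambda_i,\lambda_i+\ell)$ and consists of three layers, of thicknesses $u_i,g_i,v_i$ from the bottom. The row $M_i$ is one layer, with horizontal range $[\lambda_i,\lambda_{i+1}+\ell)$ and thickness $m_i$.

The comb has a second dissection. Keep the bottom layer $U$ of $S_1$ and the middle layers $G_i$ of the $S_i$. Cut the region between $G_i$ and $G_{i+1}$ vertically at $\lambda_{i+1}$ and $\lambda_i+\ell$. This gives rectangles $A_i,C_i,A_i'$ of sizes
\[a_i\times(v_i+m_i),\qquad(\ell-a_i)\times(v_i+m_i+u_{i+1}),\qquad a_i\times(m_i+u_{i+1}).\]

Build a starred comb from the starred list, with the two coordinates exchanged. Let $Q\subseteq\Z^3$ be the union of the comb times $[0,\zeta)$ and the starred comb times $[\zeta,\zeta+\zeta^*)$, and let $V=|Q|$. We keep the names of the thickened pieces. The rows of the two combs form a dissection $\D_1$ of $Q$. Their second dissections form another, which we alter in one place. Replace $U$ and $U^*$ by the box
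\[E=[0,u_1^*)\times[0,u_1)\times[0,\zeta+\zeta^*)\]
and the boxes $U\setminus E$ and $U^*\setminus E$. Call the result $\D_2$.

Translates of the comb by multiples of $(nP,0)$ fill the band $\Z\times[0,P)$, apart from one rectangular gap per period in each row and one above the last row. The same holds for the starred comb with the coordinates exchanged. Let $\D_0$ consist of the thickened gaps and two further boxes, of sizes $N\times(N+1)\times N$ and $(N+1)\times N\times(N+1)$. The lattice generated by $(P,P,0)$, $(nP,0,0)$ and $(0,0,\zeta+\zeta^*)$ contains $(0,nP,0)$. Translating by it proves the first of the following facts. The other two are checked by inspection.
\begin{itemize}
\item[(B1)] Translates of $Q$ and of members of $\D_0$ tile $\Z^3$ periodically, with $Q$ covering density $1-O(1/n)$.
\item[(B2)] Each box in $\D_0\cup\D_1\cup\D_2$ has all sides at least $N$, and one of its first two sides is divisible by $p$.
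\item[(B3)] The set $\D_0$ is coprime.
\end{itemize}

A \emph{horizontal stack} consists of one translate of each unstarred row, placed as follows. The ranges in the third direction coincide. The ranges in the second direction partition an interval, in any order. In the first direction, the ranges of $S_i$ and $S_{i+1}$ differ by a translation by $\pm a_i$, and their union is the range of $M_i$. A \emph{vertical stack} is defined in the same way from the starred rows, with the first two coordinates exchanged.

\begin{lemma}\label{lem:base}
Suppose that $f:\Z^3\to\N$ is a sum of indicators of translates of boxes in $\D_1$, and also such a sum for $\D_2$. If $0<\sum f<2V$, then each box is used exactly once, so $\sum f=V$. If moreover $f\leq1$, the translates from $\D_1$ form a horizontal stack and a vertical stack.
\end{lemma}

\begin{proof}
Only $O(V/N^3)=O(n^3)$ translates are used, so genericity allows us to compare coefficients below. For a box $R$, let $n_R$ be the number of its translates. Let $X_R,Y_R,Z_R$ be the sums of the indicators of their ranges in the three directions.

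Sum $f$ over the second and third coordinates. The coefficients of $g_i\zeta$, $v_i\zeta$, $m_i\zeta$, $u_{i+1}\zeta$ and $u_1\zeta$ give
\begin{equation}\label{eq:X}
\begin{gathered}
X_{S_i}=X_{G_i},\qquad X_{S_i}=X_{A_i}+X_{C_i},\qquad X_{M_i}=X_{A_i}+X_{C_i}+X_{A_i'},\\
X_{S_{i+1}}=X_{C_i}+X_{A_i'},\qquad X_{S_1}=X_E+X_{U\setminus E}.
\end{gathered}
\end{equation}
Sum these over the first coordinate and compare the coefficients of $\ell$, $a_i$ and $u_1^*$. For example, $n_{S_i}\ell=n_{A_i}a_i+n_{C_i}(\ell-a_i)$ gives $n_{S_i}=n_{C_i}=n_{A_i}$. We find that $n_R=n_E$ for every unstarred box, and by symmetry for every starred box. Thus $\sum f=n_EV$, and $n_E=1$.

Now \eqref{eq:X} concerns single intervals. It shows that the ranges of $A_i$ and $A'_i$ adjoin that of $C_i$ on opposite sides, which is the condition in the first direction. Next sum $f$ over the first two coordinates. The coefficients of $\ell v_i$, $\ell m_i$ and $\ell u_{i+1}$ give $Z_{S_i}=Z_{C_i}=Z_{M_i}=Z_{S_{i+1}}$, which is the condition in the third direction.

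Finally sum $f$ over the first and third coordinates. The coefficient of $\ell\zeta$ gives
\[\sum_i Y_{S_i}+\sum_iY_{M_i}=Y_{U\setminus E}+\sum_iY_{G_i}+\sum_iY_{C_i}.\]
Since $\ell>\sum a_i$, all the rows share a first and a third coordinate. If $f\leq1$, the left side is therefore the indicator of a set. A maximal interval of this set is partitioned by the ranges on either side. Comparing its two expressions as a sum of thicknesses, we see that the layers which contribute form a union of rows, and also a union of the groups $\{u_1\}$, $\{g_i\}$, $\{v_i,m_i,u_{i+1}\}$. So all layers contribute, and the set is an interval. The starred rows are treated symmetrically.
\end{proof}

\subsection{The tiles}
Let $L=n^2V$ and let $W$ be a large prime. A \emph{colour} is an integer $t$ with $W/n\leq t<2W/n$. Take a much larger prime $H$ and integers $h_t\in(H,(1+1/n)H)$, one for each colour, such that $H$ and the $h_t$ satisfy no non-trivial integer linear relation with coefficients bounded by $L$. We call the two fibre dimensions \emph{width} and \emph{height}. The set $\T$ consists of
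\[
\begin{array}{lll}
\text{\emph{wide} tiles of colour }t:&R\times[0,W-t)\times[0,h_t),&R\in\D_1,\\
\text{\emph{narrow} tiles of colour }t:&R\times[0,t)\times[0,h_t),&R\in\D_2,\\
\text{uncoloured tiles}:&R\times[0,W)\times[0,H),&R\in\D_0.
\end{array}
\]
It is coprime, by (B3) and because $W$ and $H$ are prime. Every tile has width at least $W/n$ and height at least $H$. Put $X=X(\T)$ and $\theta=(\log W)/(VWH)$.

For every $t$, tiles of colour $t$ fill $Q\times[0,W)\times[0,h_t)$. Tile the base as in (B1) and cut the fibre into strips of width $W$. Over each copy of $Q$ and in each strip, pile up these blocks in arbitrary colours. Fill the rest with uncoloured tiles. For large $W$ this gives
\begin{equation}\label{eq:lower}
h(X)\geq(1-O(1/n))\,\theta.
\end{equation}

\subsection{Large entropy forces stacks}
Fix a tiling in $X$. Over each $b\in\Z^3$ it induces a tiling of the fibre, which we view as a tiling of $\R^2$ by solid rectangles. Here a \emph{side} means a left or right side of such a rectangle, and its \emph{position} is its coordinate in the width direction. A \emph{wall} over $b$ is a maximal segment, possibly infinite, in the union of the sides. It is \emph{short} if its length is at most $LH$, and \emph{long} otherwise.

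The heights of the rectangles on either side of a short wall add up to its length. By the choice of the heights,
\begin{equation}\label{eq:balance}
\text{each colour occurs equally often on the left and on the right of a short wall.}
\end{equation}

\emph{Join} two tiles of the same colour if, over some $b$, both have a side on the same short wall. The connected components of the coloured tiles are \emph{classes}. A class is \emph{small} if its volume is less than $2VWH$, and \emph{large} otherwise. A small class has fewer than $2Vn$ tiles.

Let $K$ be a small class of colour $t$. Let $s_0$ be the position of a side of one of its tiles, chosen on a long wall if possible. Since $K$ is connected and $W$ is a large prime, each of its sides has position congruent to $s_0+kt$ modulo $W$ for a unique $k$ with $|k|\leq2Vn$. We call $k$ the \emph{level} of the side. From left to right, the level rises by one across a narrow tile and falls by one across a wide tile. We divide the small classes into three kinds.
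\begin{itemize}
\item $K$ is \emph{pinned} if one of its sides of non-zero level lies on a long wall.
\item $K$ is \emph{broken} if it is not pinned and, over some $b$, one of its narrow tiles has one side on a short wall $\omega$ and the other on a long wall which ends at a height attained by $\omega$.
\item $K$ is \emph{perfect} otherwise.
\end{itemize}

\begin{lemma}\label{lem:perfect}
A perfect class has one tile for each box of $\D_1$ and of $\D_2$. Its wide tiles have the same projection to the fibre, and their bases form a horizontal stack and a vertical stack.
\end{lemma}

\begin{proof}
Call a non-empty subset of $K$ \emph{balanced} if over every $b$ it has equally many wide and narrow tiles, say $f(b)$. Its volume is $Wh_t\sum f$. Since $K$ is small, Lemma \ref{lem:base} gives $\sum f=V$. In particular $K$ does not contain two disjoint balanced sets. We use this three times.

First, let $D_k(b)$ be the number of wide tiles minus the number of narrow tiles of $K$ over $b$ whose sides have levels $k$ and $k+1$. Sides of non-zero level lie on short walls, so \eqref{eq:balance} gives $D_k=D_{k-1}$ for $k\neq0$. As $D_k=0$ for large $|k|$, all $D_k$ vanish. So each pair of levels which occurs gives a balanced set, and only one pair occurs. Let $k\neq0$ belong to it.

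Second, every tile of $K$ has exactly one side of level $k$. By \eqref{eq:balance}, the tiles for which that side has a given position form a balanced set. So only one position $s$ occurs. All wide tiles lie on one side of $s$ and all narrow tiles on the other.

Third, let $\omega$ be a wall at position $s$ containing a side of $K$. It is short, so it borders a narrow tile of $K$. The wall $\omega'$ along the other side of this tile is long, by \eqref{eq:balance}, since no tile of $K$ lies beyond it. As $K$ is not broken, $\omega'$ attains every height attained by $\omega$. The distance $t$ between these walls is less than twice the least width. Hence every rectangle along that side of $\omega$ has width $t$, and so has colour $t$. Comparing heights, every rectangle along the other side has colour $t$ too. The rectangles along $\omega$ therefore come in pairs with the same range of heights. So the tiles of $K$ with a given range of heights form a balanced set, and only one range occurs.

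The wide tiles thus have the same projection to the fibre, so their bases are disjoint. Apply Lemma \ref{lem:base} to $K$.
\end{proof}

\begin{lemma}\label{lem:entropy}
Let $\mu$ be an ergodic measure on $X$ of entropy at least $(1-1/n)h(X)$. Then the probability $\alpha$ that the origin lies in a perfect class is $1-O(1/n)$.
\end{lemma}

\begin{proof}
Let $\Omega=[0,r)^3\times[0,rW)\times[0,rH)$, with $r\to\infty$. With probability tending to one, perfect classes occupy a fraction $\alpha+o(1)$ of $\Omega$. We count the restrictions of such tilings to $\Omega$.

The walls near $\Omega$ have total length $O(nr^5H)$, so $O(nr^5/L)=O(r^5/(nV))$ of them are long. An endpoint of a long wall accounts for $O(1)$ broken classes. Indeed, the wall $\omega$ passes at its height within distance $2W/n$, which leaves $O(1)$ choices. That distance is the colour, and $\omega$ and the colour determine the class. So $\Omega$ contains $O(r^5/(nV))$ broken classes. It contains at most $(\alpha+o(1))r^5/V$ perfect classes and at most $(1-\alpha+o(1))r^5/(2V)$ large classes.

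The \emph{address} of a tile with least corner $(b,s,y)$ is $(b,\lfloor ns/W\rfloor,\lfloor y/H\rfloor)$. Distinct tiles have distinct addresses. Record the following data.
\begin{enumerate}
\item All tiles within a fixed distance of the boundary of $\Omega$, with their exact locations. The distance is so large that the remaining tiles, called interior, are joined only to tiles inside $\Omega$. There are $e^{o(r^5)}$ possibilities.
\item For each tile meeting $\Omega$: its address, its box in $\D_0\sqcup\D_1\sqcup\D_2$, the addresses of the tiles joined to it, which neighbouring sides share a wall with its sides, which of its walls are long, the kind of its class, and its levels if the class is small. Each entry concerns a bounded neighbourhood of an address. So there are at most $e^{Cr^5}$ possibilities, where $C$ does not depend on $W$ or $H$.
\item The position modulo $W$ of each long wall meeting $\Omega$.
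\item The colour of each perfect, broken or large class consisting of interior tiles.
\end{enumerate}

These data determine all colours. A class with a tile which is not interior gets its colour from (1), through the joins. A pinned class of interior tiles meets long walls at levels $0$ and $k\neq0$, and (3) gives $kt$ modulo the prime $W$, hence $t$. So the shape of the tile at each address is known. The locations are then found one at a time: the lexicographically first uncovered site of $\Omega$ is the least corner of an interior tile, and its address identifies the tile.

Each item in (3) and (4) has at most $W$ values. Choose $W$ so large that $C\leq(\log W)/(nV)$. The count shows that the entropy of $\mu$ is at most
\[\Big(\alpha+\frac{1-\alpha}{2}+O(1/n)\Big)\theta.\]
Compare this with \eqref{eq:lower}.
\end{proof}

From now on, a stack in a tiling means one of the two stacks of wide tiles of a perfect class. Wide tiles make up a fraction $1-O(1/n)$ of such a class, and the two combs have the same volume up to a factor $1+O(1/n)$. So a measure as in Lemma \ref{lem:entropy} satisfies
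\begin{equation}\label{eq:half}
\mathbb P(0\text{ lies in a horizontal stack})=\tfrac12+O(1/n),\qquad
\mathbb P(0\text{ lies in a vertical stack})=\tfrac12+O(1/n).
\end{equation}

\subsection{The two kinds of stack cannot share a plane}

\begin{lemma}\label{lem:tree}
For large $n$, no probability measure on $X$ which is invariant and ergodic under $\Z^2\times\{0\}^3$ satisfies \eqref{eq:half}.
\end{lemma}

\begin{proof}
Suppose that one does, and consider the induced tiling of the plane $\Z^2\times\{0\}^3$. If this plane meets a stack, it meets all its rows.

\emph{The height function.} Let $\Gamma=\langle\mathsf x,\mathsf y\mid\mathsf x^p,\mathsf y^p\rangle$. Read a lattice path as a word, with $\mathsf x^{\pm1}$ for horizontal steps and $\mathsf y^{\pm1}$ for vertical steps. By (B2) the boundary word of each rectangle is trivial in $\Gamma$. So the value of a path along tile boundaries depends only on its endpoints. For sites $u,v\in\Z^2$, let $c(u,v)$ be this value from the lower left corner of the tile at $u$ to that of the tile at $v$. Then $c(u,v)c(v,w)=c(u,w)$. For adjacent sites, $c(u,v)$ has at most four syllables, and it is trivial if they lie in the same tile.

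For $g\in\Gamma$ in reduced form, let $\Phi_1(g)$ be the number of syllables equal to $\mathsf x$ minus the number equal to $\mathsf x^{-1}$. Define $\Phi_2$ likewise from $\mathsf y$, and let $\Phi=(\Phi_1,\Phi_2)$. In a product, syllables cancel in inverse pairs and at most one pair merges. Thus
\begin{equation}\label{eq:quasi}
|\Phi(gg')-\Phi(g)-\Phi(g')|_\infty\leq3.
\end{equation}
By the subadditive ergodic theorem, $\Phi(c(0,kv))/k$ converges almost surely and in mean, for each $v\in\Z^2$. Translating the tiling changes $\Phi(c(0,kv))$ by an amount bounded in $k$, so the limit is a constant $\delta(v)$. By \eqref{eq:quasi} and invariance, $\delta$ is additive and
\begin{equation}\label{eq:drift}
|\delta(v)-\mathbb E\,\Phi(c(0,v))|_\infty\leq3.
\end{equation}
Extend $\delta$ linearly to $\R^2$. The function $v\mapsto\Phi(c(0,v))$ is Lipschitz, so approximation by rational directions gives $\Phi(c(0,v))=\delta(v)+o(|v|)$ almost surely.

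\emph{The map $\delta$ is singular.} Form the countable tree in which each $g\in\Gamma$ is adjacent to the cosets $g\langle\mathsf x\rangle$ and $g\langle\mathsf y\rangle$. Give each coset the value of $\Phi$ at one of its members and interpolate linearly along edges. This extends $\Phi$ to a Lipschitz map from the tree to $\R^2$. Extend $v\mapsto c(0,v)$ to a continuous map from $\R^2$ to the tree, sending lattice edges to geodesics and each unit square into the subtree spanned by the images of its corners. The composition is continuous and equals $\delta(v)+o(|v|)$. If $\delta$ were invertible, large circles would have images winding around any given point, and the composition would be onto. But its image lies in a countable union of segments.

\emph{The map $\delta$ is invertible.} Let $\rho=\lfloor\sqrt n\rfloor$ and consider the segments from $0$ to $\rho N\epsilon^1$ and to $\rho N\epsilon^2$. Each meets $O(\rho)$ tiles, by (B2), so $\Phi(c(0,\rho N\epsilon^j))=O(\rho)$ always. Given that the origin lies in a stack, it is uniformly distributed in the section of that stack by the plane. The rows of a stack have length at least $n^2N$, their ends are aligned to within $O(nN)$, and their total thickness is $4nN(1+O(1/n))$. By \eqref{eq:half}, both segments therefore lie in a single stack, outside an event of probability $O(\rho/n)$. That event contributes $O(\rho^2/n)=O(1)$ to the expectations.

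Suppose that the stack is horizontal. The first segment lies in one row, so $c(0,\rho N\epsilon^1)=1$. For the second, follow the left boundary of the stack. The thickness of $S_i$ is $1$ modulo $p$ and that of $M_i$ is $0$, so
\[c(0,\rho N\epsilon^2)=\mathsf x^{e_0}\,\mathsf y\,\mathsf x^{e_1}\,\mathsf y\cdots\mathsf y\,\mathsf x^{e_q},\]
where $q$ counts the rows $S_i$ whose tops are crossed. Each of $e_1,\dots,e_{q-1}$ is the offset between two different rows $S_i$. It is therefore congruent to a non-empty signed sum of distinct powers $2^i$ with $1\leq i<n$. Such a sum is even and non-zero modulo $p$. Hence $\Phi_2=q$ and $|\Phi_1|\leq2$. The stack has $n$ rows $S_i$, so the conditional mean of $q$ is $\rho/4+O(1)$.

Vertical stacks behave symmetrically. By \eqref{eq:half} and \eqref{eq:drift},
\[\delta(\rho N\epsilon^j)=\frac{\rho}{8}\,\epsilon^j+O(1)\qquad(j=1,2).\]
For large $n$ these vectors are independent, a contradiction.
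\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
For $d=5$ take $h'=(1-1/n)h(X)$ and combine Lemmas \ref{lem:entropy} and \ref{lem:tree}. For $d>5$ give all tiles side $1$ in the new directions. The tiling shift is then $X^{\Z^{d-5}}$, which has entropy $h(X)$. The marginal of a measure on one copy of $X$ has at least the entropy of that measure and inherits ergodicity under $\Z^2$. So the same $h'$ works.

Take $Y=\widehat Z$ with $h'<h(Z)<h(X)$. Independent copies of the measure of maximal entropy of $Z$ give a measure on $\free(Y)$ which has entropy $h(Z)$ and is ergodic under $\sigma^{\epsilon^1}$. No measure on the tiling shift is isomorphic to it.
\end{proof}

\begin{remark}\label{rem:labels}
Theorem \ref{thm:rect} also holds if each site records only the shape of its tile. These labels and the tiles along the boundary determine a tiling of a cube, so forgetting positions preserves the entropy of every measure. Suppose that a measure $\bar\mu$ on labels has entropy greater than $h'$ and is ergodic under $\Z^2$. Lift it to an ergodic measure $\mu$ on $X$, to which Lemma \ref{lem:entropy} applies. Almost every $\Z^2$-ergodic component of $\mu$ projects to $\bar\mu$, and so has the same tile frequencies as $\mu$. For some such component the origin lies in a perfect class with probability $1-O(1/n)$. That component satisfies \eqref{eq:half}, contrary to Lemma \ref{lem:tree}.
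\end{remark}

\section{Specification does not give Borel maps}\label{sec:spec}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Let $X$ consist of the sequences $(x,c^1,c^2,\dots)$, with $x\in\{0,1\}^{\zd}$ and $c^r\in\{0,1,*\}^{\zd}$, which obey two rules for every $r\geq1$:
\begin{enumerate}
\item $c^r_\gamma=*$ if and only if $x$ vanishes on $\gamma+[-r,r]^d$;
\item at adjacent sites where $c^r\neq*$, its values differ.
\end{enumerate}
This is a compact metrisable system under the shift. It factors onto the full shift, so its entropy is positive.

To verify specification, fix $R$, points $(x_j,c^1_j,c^2_j,\dots)$ and finite sets $E_j$ at mutual $\ell^\infty$ distances greater than $4R+1$. It suffices to find a point whose components $x,c^1,\dots,c^R$ agree with those of the $j$th point on $E_j$. Let $x=x_j$ within distance $R$ of $E_j$, and $x=0$ elsewhere. For $r\leq R$, a site which must not carry $*$ in $c^r$ lies within distance $2R$ of a unique $E_j$, and it does not carry $*$ in $c^r_j$. Copy its value from $c^r_j$. Sites belonging to different $j$ are not adjacent, so (2) holds, and $c^r=c^r_j$ on $E_j$. For $r>R$, colour the sites without $*$ by parity.

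Let $Y=\R/\Z$ with $T^\gamma y=y+\sum\gamma_i\alpha_i$, where $1,\alpha_1,\dots,\alpha_d$ are rationally independent. Suppose that $\phi:Y\to\free(X)$ is Borel and equivariant. The only point of $X$ with $x\equiv0$ is fixed. So the set $A$ of those $y$ for which $\phi(y)$ has $x_0=1$ meets every orbit. It is then non-meagre, and hence comeagre in some arc. For some $r$, the translates of this arc by $[-r,r]^d$ cover $Y$. Thus for all $y$ in an invariant comeagre set, the component $c^r$ of $\phi(y)$ contains no $*$.

Let $B$ be the set of $y$ for which $\phi(y)$ has $c^r_0=0$. Up to meagre sets, $T^{\epsilon^1}$ exchanges $B$ with its complement. So $B$ is neither meagre nor comeagre, and it is invariant, up to a meagre set, under the minimal rotation $T^{2\epsilon^1}$. This is impossible for a set with the Baire property.
\end{proof}

By Theorem \ref{q:CM}, this rotation almost embeds in $X$. So the second assertion of Theorem \ref{thm:F} fails if property $F$ is replaced by specification.

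\section{Discussion and open questions}

\subsection{Rectangles in low dimensions}
Theorem \ref{thm:rect} leaves $d=2,3,4$ undecided. Our obstruction needs a third direction in which the two kinds of plane alternate, and we spend two more directions on making that arrangement favourable for entropy. Is every coprime rectangular tiling shift in $\Z^2$ universal below its entropy?

\subsection{The critical entropy}
Corollary \ref{cor:critical} reduces the embedding and isomorphism problems for the systems of Theorem \ref{thm:examples} to their measures of maximal entropy. It does not describe those measures. Which of them can occur for hom-shifts?

\subsection{Specification for subshifts}
The example in Section \ref{sec:spec} uses infinitely many symbolic components. Can a subshift with non-uniform specification and positive entropy fail to be universal below its entropy?

\begin{thebibliography}{99}
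\bibitem{Bu} D. Burguet, \emph{Topological and almost Borel universality for systems with the weak specification property}, Ergodic Theory Dynam. Systems 40 (2020).
\bibitem{CM} N. Chandgotia and T. Meyerovitch, \emph{Borel subsystems and ergodic universality for compact $\zd$-systems via specification and beyond}, Proc. Lond. Math. Soc. 123 (2021), 231--312.
\bibitem{CT} N. Chandgotia and A. Thorat, \emph{Finitely dependent processes on subshifts}, arXiv:2605.02226.
\bibitem{CU} N. Chandgotia and S. Unger, \emph{Borel factors and embeddings of systems in subshifts}, arXiv:2203.09359.
\bibitem{CL} J. H. Conway and J. C. Lagarias, \emph{Tiling with polyominoes and combinatorial group theory}, J. Combin. Theory Ser. A 53 (1990).
\bibitem{DJK} R. Dougherty, S. Jackson and A. S. Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. 341 (1994).
\bibitem{FKSV} J. Frisch, A. S. Kechris, F. Shinko and Z. Vidny\'anszky, \emph{Realizations of countable Borel equivalence relations}, arXiv:2109.12486.
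\bibitem{Ho13} M. Hochman, \emph{Isomorphism and embedding of Borel systems on full sets}, Acta Appl. Math. 126 (2013).
\bibitem{Ho19} M. Hochman, \emph{Every Borel automorphism without finite invariant measures admits a two-set generator}, J. Eur. Math. Soc. 21 (2019).
\bibitem{JKL} S. Jackson, A. S. Kechris and A. Louveau, \emph{Countable Borel equivalence relations}, J. Math. Log. 2 (2002).
\bibitem{KST} A. S. Kechris, S. Solecki and S. Todor\v{c}evi\'c, \emph{Borel chromatic numbers}, Adv. Math. 141 (1999).
\bibitem{KK} C. Kenyon and R. Kenyon, \emph{Tiling a polygon with rectangles}, Proc. 33rd IEEE Symposium on Foundations of Computer Science (1992).
\bibitem{Kr} W. Krieger, \emph{On entropy and generators of measure-preserving transformations}, Trans. Amer. Math. Soc. 149 (1970).
\bibitem{PY} I. Pak and J. Yang, \emph{Tiling simply connected regions with rectangles}, J. Combin. Theory Ser. A 120 (2013).
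\bibitem{Ro} P. Rolli, \emph{Quasi-morphisms on free groups}, arXiv:0911.4234.
\bibitem{RW} D. J. Rudolph and B. Weiss, \emph{Entropy and mixing for amenable group actions}, Ann. of Math. 151 (2000).
\bibitem{Tho} A. Thorat, \emph{Cocycles on tiling spaces}, arXiv:2610.39907.
\bibitem{Thu} W. P. Thurston, \emph{Conway's tiling groups}, Amer. Math. Monthly 97 (1990).
\bibitem{Ts} A. Tserunyan, \emph{Finite generators for countable group actions in the Borel and Baire category settings}, Adv. Math. 269 (2015).
\bibitem{Va} V. S. Varadarajan, \emph{Groups of automorphisms of Borel spaces}, Trans. Amer. Math. Soc. 109 (1963).
\end{thebibliography}

\end{document}
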